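\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\title{Discretized Planar Polynomial Systems\\ with Infinitely Many Invariant Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar polynomial vector field has finitely many limit cycles. We ask whether this finiteness survives time discretization with a small step, and show that it is lost for every consistent Runge--Kutta method. For each sufficiently small step size $h$ we find a polynomial vector field, $\cO(h)$-close to a fixed cubic one, whose discretization has infinitely many nested normally hyperbolic invariant circles. Outside a discrete set of step sizes, the degree is bounded in terms of the method alone. For Kahan's method, degree five suffices for all small steps. The circles accumulate on a polycycle, near which the return map is asymptotically periodic in the logarithm of the distance. Their hyperbolicity is detected by a pairing of two Melnikov sums along an invariant line.
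\end{abstract}

\section{Introduction}

This paper concerns the number of invariant closed curves that a one-step method can produce when it is applied to a planar system
\begin{equation}\label{ode}
x'=X_1(x,y),\qquad y'=X_2(x,y)
\end{equation}
with polynomial right-hand side. For \eqref{ode} itself, Dulac's problem asks whether the number of limit cycles is finite, and the second part of Hilbert's sixteenth problem asks for a bound in terms of the degree. Finiteness is due to \'Ecalle \cite{Ecalle} and Ilyashenko \cite{Ilyashenko}. A proof of a uniform bound has recently been given in \cite{OpenAI}.

The discrete counterpart of a hyperbolic limit cycle is a normally hyperbolic invariant circle. Every hyperbolic limit cycle gives rise to such a circle once the step size is small enough \cite{BH,Beyn,Eirola}. A discretization may also have invariant circles that correspond to no limit cycle \cite{BUF,IPS}. It is therefore natural to pose the problems of Dulac and Hilbert for the discretized system. Suppose that the degree and the coefficients are bounded and that the step is small. Is the number of normally hyperbolic invariant circles finite, and is it bounded? To our knowledge, these questions have not been answered.

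We answer both negatively, for all consistent Runge--Kutta methods (Theorem~\ref{main}). For the method of Kahan we exhibit an explicit family of quintic counterexamples (Theorem~\ref{kahan}). The circles are invariant under the map itself, not merely under an iterate, and they form a single nest.

The closest earlier result that we know is due to Gonchenko, Sten'kin and Shilnikov \cite{GSS}. They found infinitely many periodic invariant circles for generic surface diffeomorphisms in certain Newhouse regions. Their circles come from heteroclinic tangencies and have unbounded periods, and the maps are not required to be discretizations. Our construction involves no tangencies. It uses a polycycle made of straight segments, which every Runge--Kutta method preserves. In particular, it does not rely on the splitting of separatrices under discretization studied in \cite{FS}. Although the segments persist, the discretized dynamics along them is in general not that of a flow. The defect is measured by two periodic functions, and these make the return map periodic in the logarithm of the distance to the polycycle. One hyperbolic circle of the limiting return map then produces infinitely many.

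Several ingredients are classical. Periodic defects of one-dimensional maps were studied by Karlin and McGregor \cite{KM}. Return maps with a logarithmic twist occur in the theory of the separatrix map \cite{ZF} and of periodically forced heteroclinic cycles \cite{AHL}. Chenciner \cite{Chenciner} used R\"ussmann's translated curves to locate normally hyperbolic circles. Melnikov sums for maps, and their evaluation by residues, go back to \cite{GPB,DR}.

Section~\ref{sec:cont} introduces the vector fields. In Sections~\ref{sec:rk} and~\ref{sec:side} we discretize them and describe the dynamics along one side of the polycycle. Section~\ref{sec:return} reduces the problem to a model map of the cylinder, which is analysed in Section~\ref{sec:model}. The Melnikov computations and the two main theorems are in Sections~\ref{sec:general} and~\ref{sec:kahan}. Section~\ref{sec:conclusion} lists some remaining questions.

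\section{An invariant square in continuous time}\label{sec:cont}

Let $Q=[-1,1]^2$ and $R(x,y)=(y,-x)$. For a polynomial $p$ with $p(-x,-y)=-p(x,y)$, consider
\begin{equation}\label{family}
x'=(1-x^2)\,p(x,y),\qquad y'=(1-y^2)\,p(y,-x).
\end{equation}
This vector field commutes with the rotation $R$, and the four sides of $Q$ are invariant. For $p=y$ we obtain the cubic field
\[
X^0=\big(y(1-x^2),\,-x(1-y^2)\big).
\]
It has the first integral $(1-x^2)(1-y^2)$, and the interior of $Q$ is filled by closed orbits around the origin. The boundary $\partial Q$ is a polycycle with four hyperbolic saddles, and it remains so for $p$ close to $y$.

By symmetry it is enough to study the upper side. With $\eta=1-y$, the system linearized in $\eta$ reads
\begin{equation}\label{ab}
x'=a(x),\quad \eta'=b(x)\eta,\qquad a(x)=(1-x^2)p(x,1),\quad b(x)=-2p(1,-x).
\end{equation}
By \cite{Ecalle,Ilyashenko}, limit cycles of \eqref{family} never accumulate on $\partial Q$. We shall see that invariant circles of its discretizations do.

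\section{Invariant circles near the square in discrete time}

\subsection{Runge--Kutta discretization}\label{sec:rk}

Fix a Runge--Kutta method, explicit or implicit, with real coefficients:
\begin{equation}\label{rk}
\tilde z=z+h\sum_i \beta_iX(Z_i),\qquad Z_i=z+h\sum_j\alpha_{ij}X(Z_j).
\end{equation}
We assume only consistency, $\sum_i\beta_i=1$, and we write $c_i=\sum_j\alpha_{ij}$. For small $h$ and $p$ close to $y$, the scheme defines an analytic map $F:z\mapsto\tilde z$ that is $C^1$-close to the identity near $Q$. The scheme is affinely equivariant and preserves invariant lines. Hence $F$ commutes with $R$ and restricts to a diffeomorphism of $Q$ that preserves each side.

Let $\mathcal R(w)=1+w+\cO(w^2)$ be the stability function of the method. Along the upper side, $F$ has the multiplier $\mathcal R(2hp(-1,1))>1$ at $x=-1$ and the multiplier $\mathcal R(-2hp(1,1))<1$ at $x=1$. Throughout the paper we impose the resonance condition
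\begin{equation}\label{res}
\mathcal R(2hp(-1,1))\,\mathcal R(-2hp(1,1))=1,
\end{equation}
and we denote these multipliers by $e^{2\sigma}$ and $e^{-2\sigma}$.

\begin{definition}
A \emph{hyperbolic circle} of a surface diffeomorphism is an invariant, embedded, closed $C^1$ curve that is normally hyperbolic. That is, the normal direction is uniformly contracted or uniformly expanded, at a rate that dominates the tangential one.
\end{definition}

A hyperbolic circle is either attracting or repelling. Under a $C^1$-small perturbation of the map it persists, as a $C^1$-close hyperbolic circle of the same type \cite{HPS}.

\subsection{Dynamics along one side}\label{sec:side}

In the interior of $Q$ we use the coordinates $(\xi,\zeta)\in\R^2$ given by $x=\tanh\sigma\xi$, $y=\tanh\sigma\zeta$. The first component of $F$ has the form $x+(1-x^2)\cdot(\text{analytic})$. Therefore
\begin{equation}\label{logF}
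F(\xi,\zeta)=\big(\xi+A(x,y),\ \zeta+A(y,-x)\big),
\end{equation}
where $A$ is odd and analytic on the closed square. We have $A(x,1)>0$, and \eqref{res} says that $A(\pm1,1)=1$.

Setting $y=1$ in the arguments of $A$ gives the \emph{side map}
\[
G(\xi,\zeta)=\big(\xi+A(x,1),\ \zeta+A(1,-x)\big).
\]
It is the discretization of \eqref{ab}, written in the new coordinates. For $\zeta\ge0$,
\begin{equation}\label{FG}
F-G=\cO(e^{-2\sigma\zeta}),\quad\text{together with all derivatives.}
\end{equation}
Replace $\zeta$ by
\[
\ell=-\zeta-\sigma^{-1}\log(2\cosh\sigma\xi)=-\zeta-|\xi|+\cO(e^{-2\sigma|\xi|}).
\]
Then
\begin{equation}\label{er}
G(\xi,\ell)=\big(\xi+1+e(\xi),\ \ell+r(\xi)\big),
\end{equation}
where, in terms of one step $(x,\eta)\mapsto(\tilde x,\tilde\eta)$ of the method applied to \eqref{ab},
\begin{equation}\label{erx}
e=\frac{\artanh\tilde x-\artanh x}{\sigma}-1,\qquad
r=\frac1{2\sigma}\log\frac{\tilde\eta\,(1-\tilde x^2)}{\eta\,(1-x^2)}.
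\end{equation}
Both $e$ and $r$ are analytic functions of $x\in[-1,1]$ that vanish at $x=\pm1$. So they decay exponentially as $\xi\to\pm\infty$, with all their derivatives.

For $\theta\in\R$, let $(\xi_n)_{n\in\Z}$ be the orbit of $\xi\mapsto\xi+1+e(\xi)$ with $\xi_n-n\to\theta$ as $n\to-\infty$. Define the $1$-periodic functions
\begin{equation}\label{fg}
f(\theta)=\sum_{n\in\Z}e(\xi_n),\qquad g(\theta)=\sum_{n\in\Z}r(\xi_n).
\end{equation}
Let $T(\xi,\ell)=(\xi+1,\ell)$ and $S(\theta,\ell)=(\theta+f(\theta),\ell+g(\theta))$. The exponential decay of $e$ and $r$ has two consequences. The derivatives of $G^n$, of each fixed order, are bounded uniformly in $n$. Moreover,
\begin{equation}\label{scat}
T^{-j}G^{j+k}T^{-k}\longrightarrow S\qquad(j,k\to\infty)
\end{equation}
in $C^1$ on bounded sets. If $G$ were the time-$h$ map of the flow of \eqref{ab}, then $f$ and $g$ would be constant.

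\subsection{The return map}\label{sec:return}

We associate with $F$ the \emph{model map}
\begin{equation}\label{P}
P(\theta,I)=\big(\theta+f(\theta)+I+g(\theta),\ I+g(\theta)\big),\qquad(\theta,I)\in\R/\Z\times\R.
\end{equation}

\begin{proposition}\label{return}
Suppose that $P$ has a hyperbolic circle $I=w(\theta)$ with $|w'|<1$. Then for every large integer $m$ the map $F$ has a hyperbolic circle $\Gamma_m$ of the same stability type. These circles are disjoint and nested, and they converge to $\partial Q$ as $m\to\infty$.
\end{proposition}

\begin{proof}
The map $F$ is fixed in this proof, and constants may depend on it. Put $\varepsilon_m=e^{-\sigma m}$. For a large constant $L$, consider the box
\[
B_m=\{|\xi+\zeta|\le L,\ |\xi-\zeta+m|\le L\},
\]
which lies near the corner $(-1,1)$. On it we use the coordinates $\theta=\xi$ and $I=\xi-\zeta+m$, so that $I=\ell+m+\cO(\varepsilon_m)$. Let $\tau(\xi,\zeta)=(\xi+1,\zeta+1)$. In the box coordinates, $\tau$ is the shift $\theta\mapsto\theta+1$.

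\emph{Step 1: straightening near the corners.} By \eqref{logF}, $F=\tau+\cO(\varepsilon_m)$ in $C^2$ within any fixed distance of $B_m$. Put $s=(\xi+\zeta)/2$, and let $\beta(s)$ be a smooth function equal to $0$ for $s\le1/3$ and to $1$ for $s\ge2/3$. On $-1/4<s<5/4$ define
\[
\Psi=(1-\beta)\,\mathrm{id}+\beta\,\tau\circ F^{-1}.
\]
Then $\Psi\circ F=\tau\circ\Psi$ for $|s|<1/5$. This relation extends $\Psi$ to a neighbourhood of $B_m$ in a bounded number of steps. Cut off $\Psi-\mathrm{id}$ outside a larger box, and repeat the construction at the other corners by symmetry. We obtain a diffeomorphism $\Psi_m=\mathrm{id}+\cO(\varepsilon_m)$ in $C^2$ that commutes with $R$, such that $F_m=\Psi_mF\Psi_m^{-1}$ equals $\tau$ on $B_m$. It suffices to find the circle for $F_m$.

\emph{Step 2: passage to the next corner.} Consider the points of $B_m$ with $|s|\le2$ and with $I$ in a fixed compact interval containing the range of $w$ in its interior. During the first $m$ iterates of $G$, their orbits satisfy $\ell=-m+\cO(1)$ and $|\xi|\le m/2+\cO(1)$. Hence $\zeta\ge m/2-\cO(1)$. By \eqref{FG}, the bounds on the derivatives of $G^n$ and Gronwall's inequality,
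\begin{equation}\label{close}
F_m^j=G^j+\cO(m^2\varepsilon_m)\quad\text{in }C^1,\qquad 0\le j\le m,
\end{equation}
on this set. By \eqref{scat}, $G^m=T^mS+o(1)$ there. After $m$ steps we have $\ell=-\zeta-\xi+\cO(\varepsilon_m)$. Thus the point $R^{-1}(\xi,\zeta)=(-\zeta,\xi)$ has box coordinates $(\xi+\ell,\ell+m)+\cO(\varepsilon_m)$. Combining these facts,
\[
R^{-1}F_m^m(\theta,I)=\big(\theta+f(\theta)+I+g(\theta),\ I+g(\theta)\big)+o(1)\quad\text{in }C^1.
\]
In particular, the image lies in $B_m$ if $L$ was chosen large enough. The map $R^{-1}F_m^m$ commutes with $F_m$, which equals $\tau$ on $B_m$. It therefore induces a map $P_m$ on an annulus in the cylinder, and $P_m\to P$ in $C^1$. For large $m$, the map $P_m$ has a hyperbolic circle $I=w_m(\theta)$ with $w_m\to w$ in $C^1$.

\emph{Step 3: the circle.} Let $c_m$ be the graph of $w_m$ in $B_m$, and let $c$ be a sub-arc near $s=0$ that joins a point to its image under $\tau$. The arcs $F_m^j(c)$, $0\le j\le m$, join to a $C^1$ arc whose last piece lies in $R(c_m)$. The $\xi$-component of $G$ is an increasing diffeomorphism that does not depend on $\ell$. So by \eqref{close} this arc is a graph over $\xi$.

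Extend the arc along $c_m$ and $R(c_m)$. Since $|w_m'|<1$, it crosses each of the two rays that bound the wedge $\{|\xi|\le\zeta\}$ exactly once. Its part in the wedge, together with the three rotated copies, is an embedded closed curve, and this curve is invariant under $F_m$.

Along the curve, $DF_m^n$ equals $DP_m^k$ up to composition with uniformly bounded and uniformly invertible linear maps, where $k/n$ is bounded above and below for large $n$. So the curve is normally hyperbolic, of the same type as the circle of $P_m$. Let $\Gamma_m$ be its preimage under $\Psi_m$.

Finally, in the wedge $\Gamma_m$ is $o(1)$-close to a fixed bounded $G$-invariant graph $\ell=\ell_*(\xi)$, shifted by $-m$. Hence the circles are disjoint and nested, and they converge to $\partial Q$.
\end{proof}

\subsection{Invariant circles of the model map}\label{sec:model}

Let $\mathcal B$ be the Banach space of $1$-periodic real-analytic functions with a bounded holomorphic extension to $|\Im\theta|<1$. We write $f_k$ for the Fourier coefficients of $f$, and $f^\circ=f-f_0$. We use the translated curve theorem of R\"ussmann \cite{Russmann}, see also \cite{Massetti}, in the following form.

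\begin{theorem}[R\"ussmann]\label{russ}
Let $\omega$ be Diophantine. There is a ball around zero in the space of pairs $(f^\circ,g^\circ)\in\mathcal B^2$ of mean zero on which the following holds. There are a number $\lambda$ and periodic analytic functions $u,v$, with $u_0=0$, such that for $g_0=\lambda$ the embedding
\[
K(\theta)=\big(\theta+u(\theta),\ \omega-f_0+v(\theta)\big)
\]
satisfies $P(K(\theta))=K(\theta+\omega)$. The triple $(\lambda,u,v)$ vanishes at zero and depends holomorphically on $(f^\circ,g^\circ)$ in the complexified ball, with $u,v$ measured on a narrower strip.
\end{theorem}

In the usual formulation, the curve is translated vertically by a constant. Adding a constant to $g$ in \eqref{P} amounts to composing $P$ with such a translation, up to a shift of $I$. The holomorphic dependence comes from the uniform convergence of the Newton iteration for complex data, as in \cite{Moser}. We take the ball so small that the invariant circle is a graph of slope less than $1$.

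Since $\det DP=1+f'$, the mean logarithmic Jacobian on the circle is the analytic function
\[
\chi(f^\circ,g^\circ)=\int_0^1\log\big(1+f'(\theta+u(\theta))\big)\,d\theta .
\]

\begin{lemma}\label{chi}
The circle is hyperbolic and attracting if $\chi<0$, and hyperbolic and repelling if $\chi>0$. Furthermore, $\lambda$ vanishes to second order at zero, and
\begin{equation}\label{Qform}
\chi=\mathcal Q_\omega(f,g)+\cO\big(\|(f^\circ,g^\circ)\|^3\big),\qquad
\mathcal Q_\omega(f,g)=2\pi^2\sum_{k\ge1}\frac{k^2\,\Re(\overline{f_k}\,g_k)}{\sin^2\pi k\omega}.
\end{equation}
\end{lemma}

\begin{proof}
In the frame $(K',\partial_I)$, the matrix of $DP$ is triangular. Its tangential entry is $1$, and the logarithm of its normal entry has mean $\chi$. The rotation by $\omega$ is uniquely ergodic, so the Birkhoff averages of this logarithm converge to $\chi$ uniformly. This proves the first claim.

To first order, the invariance equation is
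\[
v(\theta+\omega)-v(\theta)=g^\circ(\theta)+\lambda,\qquad
u(\theta+\omega)-u(\theta)=f^\circ(\theta)+v(\theta+\omega).
\]
Thus $\lambda$ vanishes to first order. With $q=e^{2\pi ik\omega}$, $k\ne0$, we find to first order
\[
u_k=\frac{f_k}{q-1}+\frac{q\,g_k}{(q-1)^2}=\frac{f_k}{q-1}-\frac{g_k}{4\sin^2\pi k\omega}.
\]
Up to third order terms, $\chi=\int_0^1\big(f''u-\tfrac12f'^2\big)\,d\theta$. Since $\Re\frac1{q-1}=-\frac12$, the terms with $|f_k|^2$ cancel. The remaining terms give \eqref{Qform}.
\end{proof}

By Proposition~\ref{return}, our task is now to arrange \eqref{res}, $g_0=\lambda$ and $\chi\neq0$ simultaneously.

\subsection{Melnikov computation for a general method}\label{sec:general}

Fix a Diophantine number $\omega$. For an even entire function $\varphi$, real on $\R$, we take
\begin{equation}\label{pgen}
p=y+\kappa x+\gamma x(1-y^2)+\mu\big[y(1-x^2)\varphi(x)+x(1-y^2)\varphi(y)\big].
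\end{equation}
Then
\[
p(x,1)=1+\kappa x+\mu(1-x^2)\varphi(x),\qquad
p(1,-x)=-x+\kappa+(1-x^2)\big(\gamma+\mu\varphi(x)\big).
\]
Condition \eqref{res} involves only $\kappa$. After taking the logarithm and dividing by $h$, it becomes $-4\kappa+\cO(h)=0$. So it determines an analytic function $\kappa(h)=\cO(h)$, which we use from now on. It follows that $\sigma=h+\cO(h^2)$. We also write $\gamma=h\nu$.

The functions $f,g$ are defined through \eqref{ab} alone. They therefore make sense whenever the stage equations for \eqref{ab} can be solved by contraction near $[-1,1]$. We first use a function $\varphi$ that is concentrated on the scale of one step.

Put $\psi(\xi)=e^{-\xi^2}$. Let $\xi\mapsto\xi+1+E_\mu(\xi)$ be the method \eqref{rk}, with step $1$, applied to $\xi'=1+\mu\psi(\xi)$. Let $\Phi_\mu$ be the sum $f$ in \eqref{fg} for $e=E_\mu$. For small $\mu$, it belongs to $\mathcal B$ and is analytic in $\mu$. Since $E_\mu(\xi)=\mu\sum_i\beta_i\psi(\xi+c_i)+\cO(\mu^2)$, we have
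\[
\Phi_\mu=\mu M+\cO(\mu^2),\qquad M(\theta)=\sum_{n\in\Z}\sum_i\beta_i\,\psi(\theta+n+c_i).
\]
The Fourier coefficients of this Melnikov sum are
\[
M_k=\sqrt\pi\,e^{-\pi^2k^2}\sum_i\beta_ie^{2\pi ikc_i}.
\]
The atomic measure $\sum_i\beta_i\delta_{c_i}$ on $\R/\Z$ has mass one and is not Lebesgue measure. Hence $M_k\ne0$ for some $k\geq1$, and
\begin{equation}\label{QM}
\mathcal Q_\omega(M,-M)<0 .
\end{equation}

\begin{lemma}\label{limit}
Let $\varphi(x)=\psi(x/h)$, and let $\mu_0>0$ be sufficiently small. As $h\to0$,
\begin{equation}\label{fglimit}
f=\Phi_\mu(\cdot+\theta_*)+C_1+o(1),\qquad g=-\Phi_\mu(\cdot+\theta_*)+C_2-2\nu+o(1)
\end{equation}
in the norm of $\mathcal B$, uniformly for real $|\mu|\le\mu_0$ and for $\nu$ in any fixed complex disc. The real numbers $\theta_*,C_1,C_2$ are bounded and do not depend on $\nu$.
\end{lemma}

\begin{proof}
We work in the strip $|\Im\xi|\le3$, where $\Im x=\cO(h)$. First let $\mu=0$. The functions \eqref{erx} are then analytic in $(x,h,\gamma)$ near $[-1,1]\times\{0\}\times\{0\}$, and they vanish at $x=\pm1$. By consistency, at $h=0$ they equal $0$ and $-\gamma(1-x^2)$, respectively. Thus
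\begin{equation}\label{slow}
e=h(1-x^2)U(x,h),\qquad r=-\gamma(1-x^2)+h(1-x^2)V(x,h,\gamma),
\end{equation}
with analytic functions $U$ and $V$. We call these the slow terms. They are $\cO(h|1-x^2|)$, and their $\xi$-derivatives are $\cO(h^2|1-x^2|)$.

Now let $|\mu|\le\mu_0$. Within distance $\cO(h)$ of the points $x$ under consideration, $\varphi$ and $h\varphi'$ are bounded by a constant multiple of $\exp(-(\Re x)^2/2h^2)$. For small $\mu_0$ and $h$, the stage equations are therefore uniform contractions. The stages lie within $\cO(h|1-x^2|)$ of $x$. Comparing the solutions with those for $\mu=0$, we see that $e$ and $r$ differ from \eqref{slow} by terms $e_*$ and $r_*$ with
\begin{equation}\label{fast}
|e_*|+|r_*|\le C|\mu|\,|1-x^2|\exp\big(-(\Re x)^2/2h^2\big).
\end{equation}

For $|\Re\xi|\le1/h$, this bound is $\cO(|\mu|e^{-c(\Re\xi)^2})$. The region $|\Re\xi|>1/h$ contributes $\cO(h^{-1}e^{-c/h^2})$ to the sums \eqref{fg}. Consequently, the contribution of $e_*,r_*$ from $|\Re\xi|>L$ is as small as we wish when $L$ is large and $h$ is small. By Cauchy's estimate, the same holds for their derivatives on $|\Im\xi|\le2$.

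For $|\Re\xi|\le L$ we have $x=h\xi+\cO(h^2)$. After division by $h$, the stage equations for $x$ converge to those of the unit step for $\xi'=1+\mu\psi(\xi)$. If $\Xi_i$ denote the limiting stages, then
\[
e_*\to\mu\sum_i\beta_i\psi(\Xi_i)=E_\mu,\qquad
\frac{\tilde\eta}{\eta}=1-2h\mu\sum_i\beta_i\psi(\Xi_i)+o(h).
\]
By \eqref{erx}, it follows that $r_*\to-E_\mu$.

These bounds give $\sum_n|e'(\xi_n)|=\cO(\mu_0+h)$. So orbits with $|\Im\theta|\le1$ stay in $|\Im\xi|\le2$. Along them,
\[
h\sum_n|1-x_n^2|=\cO(1),\qquad h\sum_n(1-x_n^2)\to\int_\R\cosh^{-2}t\,dt=2.
\]
Hence the sums of the slow terms are bounded, and their $\theta$-derivatives are $\cO(h)$. The dependence of $g$ on $\nu$ is $-2\nu+o(1)$, and $f$ does not depend on $\nu$.

Up to errors that tend to zero, an orbit is thus shifted by a constant $\theta_*$ before it reaches $|\Re\xi|\le L$. There it follows the map $(\xi,\ell)\mapsto(\xi+1+E_\mu,\ell-E_\mu)$, and afterwards it is again shifted by constants. Letting $h\to0$ and then $L\to\infty$ gives \eqref{fglimit}.
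\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every consistent Runge--Kutta method there are $h_0,C>0$, an integer $N$, and a set $\mathcal E\subset(0,h_0)$ without accumulation points in $(0,h_0)$, with the following properties.
\begin{enumerate}
\item For every $h\in(0,h_0)$ there is a polynomial vector field $X$, whose coefficients differ from those of $X^0$ by at most $Ch$, such that the discretization of $X$ with step $h$ has infinitely many nested hyperbolic circles in $Q$.
\item If $h\notin\mathcal E$, then $X$ can be chosen of degree at most $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Qform} and \eqref{QM}, we can fix $\mu_0>0$ so small that Lemma~\ref{limit} applies and the following holds. The real translates of $(\Phi_\mu^\circ,-\Phi_\mu^\circ)$, $|\mu|\le\mu_0$, lie in half the ball of Theorem~\ref{russ}. On the translates with $\mu=\mu_0$, the function $\chi$ is bounded above by a negative constant.

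Take $\varphi(x)=\psi(x/h)$. By \eqref{fglimit}, the holomorphic function $\nu\mapsto g_0-\lambda(f^\circ,g^\circ)$ equals $-2\nu$, plus a bounded constant, plus $o(1)$. By Rouch\'e's theorem, there is $h_0>0$ such that for $h<h_0$ and $|\mu|\le\mu_0$ it has exactly one zero $\nu(h,\mu)$ in a fixed large disc. This zero is simple and real. After decreasing $h_0$, we also have $\chi<0$ at $\mu=\mu_0$, $\nu=\nu(h,\mu_0)$.

Fix any $h_1\in(0,h_0)$. Replace $\psi(x/h_1)$ by one of its Taylor polynomials $\varphi$, which is even. If the degree is high enough, then at $h=h_1$ the pair $(f,g)$ changes arbitrarily little, uniformly in $|\mu|\le\mu_0$ and in $\nu$. So the conclusions of the previous paragraph remain valid at $h=h_1$. We keep this polynomial fixed and let $h$ vary again.

The series \eqref{fg} converge locally uniformly for complex parameters close to the real ones. Hence $(f,g)\in\mathcal B^2$ is analytic in $(h,\mu,\nu)$. At $\mu=0$ nothing depends on $\varphi$, and $\nu(h,0)$ is a simple zero for every $h\in(0,h_0)$. By the implicit function theorem, $\nu(h,\mu)$ is defined and analytic in a neighbourhood of
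\[
\big((0,h_0)\times\{0\}\big)\cup\big(\{h_1\}\times[0,\mu_0]\big).
\]
Let $\chi(h,\mu)$ be the corresponding value of $\chi$. Near $\mu=0$ write
\[
\chi(h,\mu)=\sum_{j\ge0}\chi_j(h)\,\mu^j .
\]
Each $\chi_j$ is analytic on the whole interval $(0,h_0)$. Since $\chi(h_1,\mu_0)\ne0$, we have $\chi_j(h_1)\neq0$ for some $j$. Let $\mathcal E$ be the zero set of this $\chi_j$. It has no accumulation point in $(0,h_0)$, and it does not contain $h_1$.

If $h\notin\mathcal E$, then $\chi(h,\mu)\ne0$ for all sufficiently small $\mu\ne0$. For such $\mu$, the field given by \eqref{family} and \eqref{pgen} is $\cO(h)$-close to $X^0$, and its degree is at most $N=\deg\varphi+5$. Its discretization is defined on all of $Q$. By Lemma~\ref{chi} and Proposition~\ref{return}, it has infinitely many nested hyperbolic circles. This proves the second claim. The first follows because $h_1$ was arbitrary.
\end{proof}

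Any finite collection of hyperbolic circles survives a small perturbation. So the failure of a uniform bound is not confined to the special fields \eqref{family}.

\begin{corollary}
Let $h\in(0,h_0)\setminus\mathcal E$. For every $k$, the vector fields of degree at most $N$ whose discretization with step $h$ has at least $k$ hyperbolic circles in $Q$ contain a nonempty open set, within distance $2Ch$ of $X^0$.
\end{corollary}

\subsection{An explicit family for Kahan's method}\label{sec:kahan}

The degree $N$ in Theorem~\ref{main} is not explicit. We now make the construction explicit for Kahan's method in its Runge--Kutta form \cite{CMOQ},
\begin{equation}\label{kah}
\frac{\tilde z-z}{h}=-\frac12X(z)+2X\Big(\frac{z+\tilde z}2\Big)-\frac12X(\tilde z).
\end{equation}
Its stability function is $(1+w/2)/(1-w/2)$. We take
\begin{equation}\label{pk}
p=y+\alpha x(1-x^2)+(\gamma x+\delta y)(1-y^2),
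\end{equation}
so that \eqref{family} has degree at most five. Since $p(\pm1,1)=1$, condition \eqref{res} holds for all parameters, with $\tanh\sigma=h$. In \eqref{ab} we have
\[
a=1-x^2+\alpha x(1-x^2)^2,\qquad b=2x+2(\delta x-\gamma)(1-x^2).
\]
Put $\bar x=(x+\tilde x)/2$. The scheme gives
\begin{equation}\label{eta}
\frac{\tilde\eta}{\eta}=\frac{1+h\big(b(\bar x)-\frac12b(x)\big)}{1-h\big(b(\bar x)-\frac12b(\tilde x)\big)} .
\end{equation}

For $\alpha=\gamma=\delta=0$ we get $\tilde x=(x+h)/(1+hx)$, that is, $e=0$. Moreover,
\[
\frac{\tilde\eta}{\eta}=\frac{1+h\tilde x}{1-hx},\qquad
\frac{1-\tilde x^2}{1-x^2}=\frac{1-h\tilde x}{1+hx}.
\]
So $2\sigma r=\log(1-h^2\tilde x^2)-\log(1-h^2x^2)$, and the sum of $r$ along an orbit telescopes to zero. Thus $f=g=0$ at the origin of the parameter space. For $\alpha=0$ we have $e=0$ for all $\gamma,\delta$.

Let superscripts denote derivatives with respect to the parameters at the origin. It follows that
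\[
f^\gamma=f^\delta=0,\qquad f^\alpha(\theta)=\sum_ne^\alpha(\theta+n),\qquad g^\delta(\theta)=\sum_nr^\delta(\theta+n).
\]
Likewise $g^\gamma(\theta)=\sum_nr^\gamma(\theta+n)$. By \eqref{slow}, $r^\gamma=-(1-x^2)(1+\cO(h))$, so $g^\gamma_0\ne0$ for small $h$.

\begin{lemma}\label{poles}
We have $g_0^\delta=0$, and there is a Diophantine number $\omega$ with $\mathcal Q_\omega(f^\alpha,g^\delta)\ne0$.
\end{lemma}

\begin{proof}
Here $x=\tanh\sigma\xi$ and $\tilde x=\tanh\sigma(\xi+1)$. Put
\[
t=\sigma(2\xi+1),\qquad c=\cosh\sigma,\qquad s=\sinh\sigma,\qquad D=\cosh t+c.
\]
Then
\[
\bar x=\frac{\sinh t}{D},\qquad \bar x^2=1-\frac{2c}D+\frac{s^2}{D^2},\qquad
d:=\frac{\tilde x-x}2=\frac sD,\qquad(1+hx)(1-\tilde x^2)=\frac2{cD}.
\]
For $Y(x)=x(1-x^2)^2$, the right-hand side of \eqref{kah} equals
\[
\mathcal K=Y(\bar x)-\tfrac12Y''(\bar x)d^2-\tfrac1{24}Y''''(\bar x)d^4
=\bar x\Big(\frac4{D^2}+\frac{16cs^2}{D^3}-\frac{14s^4}{D^4}\Big).
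\]
The derivative of $\tilde x$ with respect to $\alpha$ is $h\mathcal K/(1+hx)$. Therefore
\begin{equation}\label{ealpha}
e^\alpha=\frac{sD\mathcal K}{2\sigma}=-\frac s{2\sigma}\,\frac{d}{dt}\Big(\frac4D+\frac{8cs^2}{D^2}-\frac{14s^4}{3D^3}\Big).
\end{equation}
With $B(x)=2x(1-x^2)$, formula \eqref{eta} gives
\begin{equation}\label{rdelta}
r^\delta=\frac h{2\sigma}\Big(\frac{B(\bar x)-\frac12B(x)}{1+h\tilde x}+\frac{B(\bar x)-\frac12B(\tilde x)}{1-hx}\Big).
\end{equation}

The reflection $\xi\mapsto-1-\xi$ sends $(x,\tilde x)$ to $(-\tilde x,-x)$, and it changes the sign of both functions. So $f^\alpha$ and $g^\delta$ are odd. Their Fourier coefficients are purely imaginary, and $g_0^\delta=0$.

Both $e^\alpha$ and $r^\delta$ are meromorphic, have the period $i\pi/\sigma$, and decay as $\Re\xi\to\pm\infty$. In the strip $0<\Im\xi<\pi/\sigma$ they have finitely many poles, all in $\xi_*+\Z$, where $\xi_*=i\pi/(2\sigma)$. Let $W$ be either function. Let $\Pi(\epsilon)$ be the sum of its principal parts at these poles, each written in the displacement $\epsilon$ from the pole. The residue theorem gives, for $k\geq1$,
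\begin{equation}\label{residue}
\int_\R W(\xi)e^{-2\pi ik\xi}\,d\xi=-\frac{\pi i}{\sinh(\pi^2k/\sigma)}\,
\operatorname*{Res}_{\epsilon=0}\big(\Pi(\epsilon)e^{-2\pi ik\epsilon}\big).
\end{equation}
The residue is a polynomial in $k$, and this polynomial is nonzero if $\Pi\ne0$. We check that $\Pi\neq0$ in both cases.

For $e^\alpha$, the poles are at $t=i\pi\pm\sigma$. In terms of the displacement $\varrho$ of $t$, we have $D=\mp s\varrho-\frac c2\varrho^2+\cO(\varrho^3)$. The bracket in \eqref{ealpha} is then
\[
\pm\tfrac{14}3\,s\,\varrho^{-3}+(8-7)\,c\,\varrho^{-2}+\cO(\varrho^{-1}).
\]
The two principal parts add up to $2c\varrho^{-2}+\cO(\varrho^{-1})$. After differentiation, $\Pi$ has a triple pole.

For $r^\delta$, at $\xi_*$ we have $x\sim1/(\sigma\epsilon)$ and $\tilde x\to1/h$. The first fraction in \eqref{rdelta} is asymptotic to $\frac38(\sigma\epsilon)^{-3}$, and the second has a pole of order two. At $\xi_*-1$ we have $\tilde x\sim1/(\sigma\epsilon)$ and $x\to-1/h$, and the two fractions exchange their roles, with the same leading term. The other poles are simple. So again $\Pi$ has a triple pole.

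By \eqref{residue}, $\Re(\overline{f^\alpha_k}g^\delta_k)\sinh^2(\pi^2k/\sigma)$ is a nonzero real polynomial in $k$. It has a constant strict sign for all $k\ge k_0$, with some $k_0\geq2$. Let $\omega$ tend to $1/k_0$ through Diophantine numbers. In $\mathcal Q_\omega(f^\alpha,g^\delta)$, the terms with $k<k_0$ stay bounded, the terms with $k\ge k_0$ have one sign, and the term $k=k_0$ is unbounded. This proves the lemma.
\end{proof}

\begin{theorem}\label{kahan}
For every sufficiently small $h>0$ there are arbitrarily small $(\alpha,\gamma,\delta)$ for which the discretization \eqref{kah} of the quintic system \eqref{family}, \eqref{pk} has infinitely many nested attracting hyperbolic circles. The same vector field has this property for all step sizes in a neighbourhood of $h$.
\end{theorem}

\begin{proof}
Take $\omega$ from Lemma~\ref{poles}, and put $\delta=\varepsilon$ and $\alpha=\rho\varepsilon$. We have $g_0^\gamma\ne0$ and $g_0^\delta=0$, and $\lambda$ vanishes to second order. By the implicit function theorem, the equation $g_0=\lambda$ has a solution
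\[
\gamma=-\rho\varepsilon\,g_0^\alpha/g_0^\gamma+\cO(\varepsilon^2).
\]
For this choice, $f=\rho\varepsilon f^\alpha+\cO(\varepsilon^2)$ and $g=\varepsilon\big(g^\delta+\cO(\rho)\big)+\cO(\varepsilon^2)$. By \eqref{Qform},
\[
\chi=\varepsilon^2\big(\rho\,\mathcal Q_\omega(f^\alpha,g^\delta)+\cO(\rho^2)\big)+\cO(\varepsilon^3).
\]
Fix a small $\rho$ whose sign is opposite to that of $\mathcal Q_\omega(f^\alpha,g^\delta)$. Then $\chi<0$ for all small $\varepsilon\neq0$. Lemma~\ref{chi} and Proposition~\ref{return} give the circles.

If $h$ is changed slightly, \eqref{res} continues to hold, and the hyperbolic circle of $P$ persists. So Proposition~\ref{return} applies again.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The finiteness of limit cycles is not inherited by any consistent Runge--Kutta method, however small the step. The cause is visible in the model map \eqref{P}. For a flow, $f$ and $g$ are constant, so the drift per passage has a limit at the polycycle. For a discretization they oscillate, and the drift depends periodically on the logarithm of the distance. The effect is weak: by \eqref{residue}, the Fourier coefficients responsible for it in Theorem~\ref{kahan} are exponentially small in $1/h$. We make no claim that the circles are easy to observe numerically.

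Three questions remain open. We do not know whether the exceptional set $\mathcal E$ in Theorem~\ref{main} can always be removed, as it can for Kahan's method. We do not know the least degree in which the phenomenon occurs, and in particular whether it occurs for quadratic vector fields. Finally, our vector fields depend on $h$. It would be interesting to know whether one field can have infinitely many hyperbolic circles along a sequence of step sizes tending to zero.

\end{document}
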